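# The coherence threshold of a driven SQUID in a spin bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A SQUID at fixed bias relaxes incoherently once the spin bath linewidth $E_0$ exceeds the tunneling amplitude $\Delta$. We find the threshold for coherence when the flux bias may be any preset function of time. For a bath with an exponential spectral tail of width $\omega\ll E_0$ it is $\Delta_c=(E_0\omega)^{1/2}\ln(E_0/\omega)$, up to a constant factor. Far below $\Delta_c$, no waveform of any strength or duration creates a coherent superposition of flux states. Far above it, an explicit sequence of sweeps performs any single-qubit gate, even if $\Delta\ll E_0$. We also obtain matching bounds for every integrable power-law tail.

---

Prokof'ev and Stamp [1] argued that nuclear and paramagnetic spins limit macroscopic quantum coherence in SQUIDs. At fixed bias they found oscillations for $E_0\ll\Delta$. For $E_0\gg\Delta$ they found incoherent relaxation at the rate $\tau_R^{-1}=\sqrt{2\pi}\,\Delta^2/E_0$ (we set $\hbar=1$). They concluded that a qubit needs $E_0$ below $\Delta$.

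A time-dependent bias is known to help in several limits. A *static* line of any width can be refocused by chirped pulses [2], and arbitrary rotations are then possible [3]. A *fluctuating* field can be cancelled to high order by ideal $\pi$ pulses [4]. Khodjasteh, Erdélyi and Viola [5] bounded what such pulses achieve at a given minimum spacing, and left continuous control open. Treatments of finite pulses [6] expand in the ratio of noise to drive, here $E_0/\Delta$. Closest to our problem, Genov *et al.* [7] used trains of chirps against a broad, fluctuating line, and estimated the operating window of their protocol for a Lorentzian spectrum. None of these works determines how small $\Delta$ may be when all waveforms are allowed.

Here we determine this threshold. We show that $\tau_R^{-1}$ bounds the flip rate under every bias, and deduce a bound on coherence. We then construct a waveform that succeeds within a constant factor of that bound.

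**1. *Effective Hamiltonian.*** We use the central spin Hamiltonian of Ref. [1], dropping, as is done there, the small spin-flip terms in the tunneling amplitude:

$$H=\Delta\tau_x+\xi(t)\tau_z+\sum_{k=1}^N\left(\omega_k^\perp\,\vec m_k\cdot\vec\sigma_k+\tau_z\,\omega_k^\parallel\,\vec l_k\cdot\vec\sigma_k\right).\tag{1}$$

Here $\vec m_k,\vec l_k$ are unit vectors and $E_0^2=\sum_k(\omega_k^\parallel)^2$. The bias $\xi(t)$ is any integrable function fixed in advance. The bath starts unpolarized and uncorrelated with the SQUID.

In the interaction picture, $\hat B=\sum_k\omega_k^\parallel\vec l_k\cdot\vec\sigma_k$ has a real correlation function $E_0^2r(t)$. We write $r(t)=\int e^{i\nu t}\mu(d\nu)$, with $\mu$ an even probability measure. Let $N\to\infty$ with $E_0$ fixed, $\max_k\omega_k^\parallel\to0$, and $\mu$ convergent. The SQUID then evolves under

$$H(t)=\Delta\tau_x+[\xi(t)+B(t)]\,\tau_z ,\tag{2}$$

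averaged over a centred stationary Gaussian field $B$ with covariance $E_0^2r$.

This is the standard limit [8] behind the influence functional of Ref. [1]. In a moment of $\hat B$, terms containing one spin three or more times are $O(\max_k\omega_k^\parallel)$, and the rest give Wick's rule. Moments of order $j$ are at most $(E_0\sqrt j)^j$, by the Hölder and Khintchine inequalities. The limit can therefore be taken term by term in the Dyson series.

All results below concern (2). We write $U$ for its propagator and $\mathbb E$ for the average over $B$.

**2. *Examples.*** We treat two classes of spectra of width $\omega$. Let $\mu'$ be the density of $\mu$ and $K$ a fixed constant. A static component, that is, an atom at $\nu=0$, is allowed in both.

*Exponential tail:*

$$\int e^{|\nu|/\omega}\mu(d\nu)\le K,\qquad \mu'(\nu)\ge\frac{e^{-K|\nu|/\omega}}{K\omega}.\tag{3}$$

*Power-law tail,* with $p>1$ and no other singular part:

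$$K^{-1}\le\omega\,(1+|\nu|/\omega)^p\,\mu'(\nu)\le K.\tag{4}$$

Either can arise in (1) from the distribution of local fields. Exponential tails are also expected for interacting spins [9], and $p=2$ includes the Lorentzian.

Assume $L=\ln(E_0/\omega)\ge1$. With the rate $\Gamma$ of Table I, define

$$\Delta_c=(E_0\Gamma)^{1/2},\qquad \kappa=\Delta/\Delta_c .\tag{5}$$

| Spectrum | $\Gamma$ | $\Delta_c$ |
|---|---|---|
| Exponential tail | $\omega L^2$ | $(E_0\omega)^{1/2}L$ |
| Power-law tail | $\omega(E_0/\omega)^{2/(p+1)}$ | $E_0(\omega/E_0)^{(p-1)/(2p+2)}$ |
| Lorentzian ($p=2$) | $(E_0^2\omega)^{1/3}$ | $E_0^{5/6}\omega^{1/6}$ |

*Table I. Coherence thresholds. The last scale agrees with the point at which the operating window estimated in Ref. [7] closes.*

Below, $C$ and $c$ are positive constants depending only on $K$ and $p$. The symbol $\asymp$ means equality up to such constants.

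**3. *SQUID dynamics.*** We measure coherence between the flux states by $\mathcal V=|\langle\tau_x+i\tau_y\rangle|$ at the final time $t_f$, after the bath average. There are two regimes.

**(a) Incoherent regime.** *If the SQUID starts in a flux state, then for every $t_f$ and every $\xi(t)$,*

$$\mathcal V\le C\,(\kappa^{2/5}+L^{-2}).\tag{6}$$

*For $t_f\ge1/\omega$ this holds for every initial state. It also holds for any time-dependent tunneling amplitude of modulus at most $\Delta$.*

**(b) Coherent regime.** *For every $G\in SU(2)$ there is a bias waveform with*

$$\mathbb E\,\|U-G\|^2\le C\kappa^{-2/3}.\tag{7}$$

*In particular, $\mathcal V\ge1-C\kappa^{-2/3}$ can be reached from a flux state.*

Thus, as $E_0/\omega\to\infty$, the best attainable $\mathcal V$ tends to 0 if $\kappa\to0$ and to 1 if $\kappa\to\infty$.

**Derivation of (a).** We add to $B$ a function that barely changes its statistics but reverses the sign of the final coherence.

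*The flip rate.* Let $V$ be the propagator of $\zeta\tau_z+\operatorname{Re}q(u)\,\tau_x+\operatorname{Im}q(u)\,\tau_y$ over a finite interval of $u$, with $q$ bounded. The Zakharov–Shabat trace formula [10] gives

$$\int|V_{\uparrow\downarrow}|^2d\zeta\le-\int\ln|V_{\uparrow\uparrow}|^2d\zeta\le\pi\int|q|^2du.\tag{8}$$

Under (3) or (4) there is $c_0\in(0,1]$ such that $r(s)\ge\frac12$ for $|s|\le c_0/\omega$. Write $B(t)=\zeta\,r(t_f-t)+B_1(t)$, where $\zeta=B(t_f)$ is independent of $B_1$.

Fix $B_1$, remove $\xi+B_1$ by a rotation about $z$, and change time by $du=r\,dt$. Over the last $s\le c_0/\omega$ of the evolution, this gives the above form with $\int|q|^2du\le2\Delta^2s$. The density of $\zeta$ is at most $(2\pi)^{-1/2}/E_0$. Hence, for every bias,

$$\mathbb E\,|U_{\uparrow\downarrow}(t_f,t_f-s)|^2\le s/\tau_R .\tag{9}$$

*Shifting the field.* Let $\hat h$ be the Fourier transform of a real function $h$. The Cameron–Martin formula [11] implies, for every functional with $|F|\le1$,

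$$|\mathbb EF[B+h]-\mathbb EF[B]|\le\|h\|_*,\qquad \|h\|_*^2=\int\frac{|\hat h(\nu)|^2\,d\nu}{4\pi^2E_0^2\,\mu'(\nu)}.\tag{10}$$

Regard $h$ as a function of $s=t_f-t$. Require $h\ge0$ and $\int_0^{s_1}h\,ds=\pi/2$, where $s_1\le c_0/\omega$. We may assume $t_f\ge s_1$, since a flux state can be continued to earlier times with the tunneling switched off.

Duhamel's formula and $\|U\tau_zU^\dagger-\tau_z\|=2|U_{\uparrow\downarrow}|$ give

$$\|U[B+h]-e^{-i\pi\tau_z/2}U[B]\|\le\int_{s_1}^\infty h\,ds+2\int_0^{s_1}h\,|U_{\uparrow\downarrow}(t_f,t_f-s)|\,ds .$$

Let $F[B]$ be the final expectation of $\tau_x+i\tau_y$ for a given field. The rotation $e^{-i\pi\tau_z/2}$ reverses its sign, so $|F[B+h]+F[B]|$ is at most twice the right side. Averaging, and using (9) and (10),

$$\mathcal V\le\tfrac12\|h\|_*+\int_{s_1}^\infty h\,ds+\pi\,(s_1/\tau_R)^{1/2}.\tag{11}$$

Put $\theta=\kappa^{2/5}+C_0L^{-2}$ with $C_0$ large. We may assume $\theta\le1$. It remains to make each term of (11) $O(\theta)$.

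*Exponential tail.* For $m\ge1$, take $s_1=1/(\theta m^2\omega)$ and $h$ proportional to the entire function

$$g(s)=\left[\frac{\sin(m\sqrt{\omega s})}{m\sqrt{\omega s}}\right]^4e^{-m\omega^2s^2}.$$

Then $\int_0^{s_1}g\ge c/(m^2\omega)$ and $\int_{s_1}^\infty g\le\theta/(m^2\omega)$. So the second term of (11) is $O(\theta)$.

On the lines $\omega s=y\pm iK/2$,

$$|g|\le\exp\!\big[m\,(4\sqrt{|y|+K}+K^2-y^2)\big]\le e^{Cm-y^2/2}.$$

Parseval's identity on these lines gives $\int|\hat g|^2e^{K|\nu|/\omega}d\nu\le e^{Cm}/\omega$. With (3), this yields $\|h\|_*\le e^{C_1m}\omega/E_0$.

Choose $m=L/2C_1$, so that $\|h\|_*\le e^{-L/2}\le C\theta$. For large $C_0$, the bounds $C_0L^{-2}\le\theta\le1$ ensure $m\ge1$ and $s_1\le c_0/\omega$. Finally $s_1/\tau_R\le C\kappa^2/\theta\le C\theta^2$.

*Power-law tail.* Here $E_0^2\mu'\ge c\Gamma$ for $|\nu|\le\Gamma$. Take $h\propto s^{-2}\sin^2(\theta^2\Gamma s/2)$ and $s_1=1/(\theta^3\Gamma)$. The spectrum of $h$ lies in $|\nu|\le\theta^2\Gamma$, so $\|h\|_*^2\le C\int h^2ds/\Gamma\le C\theta^2$.

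The tail integral is $O(\theta)$, and $s_1/\tau_R\le C\kappa^2/\theta^3\le C\theta^2$. Also $\omega s_1=\theta^{-3}e^{-2L/(p+1)}\le c_0$ for large $C_0$. This proves (6).

**Derivation of (b).** A slow sweep flips the SQUID when $\xi+B=0$, so the flip times depend on the unknown field. We need a whole family of echo sequences, one for each value of that field.

The waveform depends on a time $T$, an even integer $n\ge2$, and a number $M$ larger than a suitable absolute constant. Its amplitude is

$$A=\Delta^2T/(Mn^2).$$

We first prove a bound for individual fields. *Suppose $\beta=B/A$ is analytic with $|\beta|\le\eta$ in the disc $|t|\le2\rho$, where $\rho\ge3T$. For each $G$ with $|G_{\uparrow\uparrow}|^2=\frac12$, a waveform independent of $B$, acting within $|t|\le2T$, gives*

$$\|U-G\|\le C\mathcal E,\qquad \mathcal E=\sqrt\eta+\frac1M+\frac{n\Delta}A+A\rho\left(\frac T\rho\right)^n.\tag{12}$$

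We may assume that $\eta$ and $n\Delta/A$ are small, since otherwise (12) is trivial.

*Step 1: the waveform.* Put

$$k_0=\lceil\ln n\rceil,\qquad J=n+2k_0,\qquad \gamma=\frac{\ln2}{\pi},\qquad \delta=\frac{\gamma A}{\Delta^2}=\frac{\gamma T}{Mn^2}.$$

For $-1\le b\le1$ define

$$\Phi(u,b)=2n\arctan e^u+\sum_{|k|\le k_0}2\arctan e^{u+k-b/4}.\tag{13}$$

This increases with $u$ from $0$ to $(J+1)\pi$. For $1\le j\le J$, let $u_j(b)$ solve $\Phi=j\pi$, and set

$$t_0(b)=\delta b,\qquad t_j(b)=\delta b+(T-\delta b)\,\ell(u_j),\qquad \ell(u)=\tfrac12(1+\tanh u).\tag{14}$$

In sweep $j$, the bias takes the value $\xi=-Ab$ at time $t_j(b)$, as $b$ runs from $-1$ to $1$. It then waits at $-A$ until the next sweep, which begins with a jump to $+A$. The last wait ends at $T$. For negative times we set $\xi(-t)=-\xi(t)$.

We now estimate the sweep rates and check that the sweeps do not overlap. Put $Q=\sum_{|k|\le k_0}\operatorname{sech}(u+k-b/4)$, so that $Q\le\pi+1$. Then $\Phi_b=-Q/4$ and

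$$\Phi_u=n\operatorname{sech}u+Q\asymp ne^{-|u|}\asymp\min\{\Phi,(J+1)\pi-\Phi\}.$$

Write $\hat\jmath=\min(j,J+1-j)$. At $u=u_j$ we have $ne^{-|u|}\asymp\hat\jmath$, hence $|u|\le k_0+C$ and $Q\asymp1$. Differentiating (14) gives $t_j'=\Theta(u_j,b)$, where

$$\Theta=\delta(1-\ell)+(T-\delta b)\,\ell'D,\qquad D=Q/(4\Phi_u)\le\tfrac14 .$$

The functions $\operatorname{sech}$, $1-\ell$, $\ell'$ and $T-\delta b$ are positive, and their first two derivatives are bounded by a constant times the function. Sums, products and quotients inherit this property, so $D$ and $\Theta$ have it uniformly in $n$. Since $u_j'=D$,

$$t_j'\asymp T\hat\jmath/n^2,\qquad |t_j''|+|t_j'''|\le Ct_j'.\tag{15}$$

At fixed $b=1$, $\Phi$ increases by at least $\pi-(\pi+1)/2>1$ between $u_j(1)$ and $u_{j+1}(-1)$. Thus $\ell$ increases there by at least $c/n^2$. Also $\ell(u_1)\ge c/n^2$. Hence $t_{j+1}(-1)-t_j(1)\ge cT/n^2-2\delta>0$ for $0\le j<J$ and large $M$.

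*Step 2: the slow sweeps.* Put $x=\xi+B$, $\varepsilon=(x^2+\Delta^2)^{1/2}$ and $Y=-i\tau_y$. Let $\varphi_j$ be the integral of $\varepsilon$ over sweep $j$, and $\psi_j$ its integral over the following wait.

On sweep $j\ge1$, (15) and Cauchy's estimates for $\beta$ give

$$|\dot x|\asymp v:=\Delta^2/(M\hat\jmath),\qquad|\ddot x|\le Cv^2/A,\qquad|\dddot x|\le Cv^3/A^2 .$$

Following Berry [12], we rotate the field onto the $z$ axis three times in succession. After the first and second rotations, the ratios of transverse to longitudinal field are, up to sign,

$$q_1=\frac{\Delta\dot x}{2\varepsilon^3},\qquad q_2=\frac{\dot q_1}{2\varepsilon(1+q_1^2)^{3/2}}=O\!\left(\frac{\Delta v^2}{\varepsilon^5}\right).$$

After the third, the transverse field is at most $|\dot q_2|\le C\Delta v^3/\varepsilon^6$. Its time integral is $O(v^2/\Delta^4)$. The longitudinal field is $\varepsilon[(1+q_1^2)(1+q_2^2)]^{1/2}$. At the two ends of the sweep the frame is within $O(\Delta/A)$ of $1$ and $Y$, respectively. The sweep therefore gives

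$$Ye^{-i(\varphi_j+\chi_j)\tau_z}+O\big((M\hat\jmath)^{-2}+\Delta/A\big),\qquad \chi_j=\frac{|\dot x|_{x=0}}{6\Delta^2}.\tag{16}$$

Here we used $\frac12\int\varepsilon q_1^2dt=\int\Delta^2|\dot x|\,dx/(8\varepsilon^5)=\chi_j+O(\Delta/A)$.

The phases $\chi_j$ nearly cancel in pairs. At a crossing, $b=\beta$ and $|\dot x|=A/\Theta-A\dot\beta$. The terms in $\dot\beta$ contribute at most $CnA/(T\Delta^2)\le C/M$ in total. Between successive crossings, $u$ changes by $O(1/\hat\jmath)$ and $b$ by $O(\hat\jmath/n^2)$. Since $\ln\Theta$ has bounded gradient, $A/(\Theta\Delta^2)$ changes by $O(1/(M\hat\jmath^2))$. Therefore $\sum_j(-1)^j\chi_j=O(1/M)$.

During a wait $x\approx-A$, and one rotation gives the propagator $e^{i\psi_j\tau_z}+O(\Delta/A)$. Multiplying all the factors,

$$U(T,\delta)=Y^J\exp\Big(i\tau_z\Big[\sum_{j=0}^J(-1)^j\psi_j+\sum_{j=1}^J(-1)^j\varphi_j\Big]\Big)+O(\mathcal E).\tag{17}$$

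*Step 3: cancellation of the large phases.* Let $\sigma=[(t-\delta b)/(t-T)]^{1/2}$ with $\operatorname{Re}\sigma\ge0$, and define

$$W=\left(\frac{1-\sigma}{1+\sigma}\right)^{n}\prod_{|k|\le k_0}\frac{1-e^{k-b/4}\sigma}{1+e^{k-b/4}\sigma},\qquad R(t,b)=\left(\frac{1-W}{1+W}\right)^2 .$$

The first factor of $W$ alone would generate Uhrig's pulse times [4]. The product over $k$ has the form used by Newman to approximate $|x|$ [13].

The function $R$ is even in $\sigma$, so it is rational in $t$, of degree $J+1$. For real $b$ and $\delta b<t<T$ it equals $-\tan^2(\Phi/2)$, with $e^{2u}=-\sigma^2$. It tends to 1 as $t\to\infty$. Hence

$$R=\frac{t-t_0(b)}{t-T}\prod_{j=1}^J\big(t-t_j(b)\big)^{2(-1)^j}.\tag{18}$$

For $|t|\ge3T$ and complex $|b|\le2$ we have $|\sigma^2-1|\le15T/(8|t|)\le\frac58$, since $\delta\le T/8$. It follows that $|1-\sigma|/|1+\sigma|\le T/|t|$ and $\operatorname{Re}(e^{-b/4}\sigma)>0$. So $|W|\le(T/|t|)^n$. With Cauchy's estimate in $b$,

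$$|\ln R|+|\partial_b\ln R|\le C(T/\rho)^n\qquad(|t|=\rho,\ |b|\le1).\tag{19}$$

Consider first the waits. Put $\varepsilon_\pm=[A^2(1\mp\beta)^2+\Delta^2]^{1/2}$. These are analytic in the disc, and $\varepsilon=\varepsilon_+$ during a wait. Let $I$ be a primitive of $\varepsilon_+$. By (18), integration by parts on $|t|=\rho$, and (19),

$$\tfrac12I(t_0)+\sum_{j=1}^J(-1)^jI(t_j)-\tfrac12I(T)=-\frac1{4\pi i}\oint\varepsilon_+\ln R\,dt=O(\mathcal E).$$

Adding the cases $b=1$ and $b=-1$ gives

$$\sum_{j=0}^J(-1)^j\psi_j=-\tfrac12\int_{-\delta}^\delta\varepsilon_+dt+O(\mathcal E).\tag{20}$$

In a sweep, $\varepsilon$ has branch points close to the real axis. We avoid them by changing variables. On the two sides of the crossing, define $\lambda\in[0,1]$ by

$$b=b_\lambda^\pm(t):=(1-\lambda)\beta(t)\pm\lambda .$$

For each $\lambda$ and each sign, $t=t_j(b_\lambda^\pm(t))$ has exactly one real solution, because its right side is a contraction. Then, for $0\le j\le J$,

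$$\varphi_j=\sum_\pm\int_0^1\frac{t_j'\,f_\lambda^\pm}{1-t_j'\,\dot b_\lambda^\pm}\,d\lambda,\qquad f_\lambda^\pm=(1\mp\beta)\big[A^2\lambda^2(1\mp\beta)^2+\Delta^2\big]^{1/2},$$

with the integrand evaluated at that solution. Now $f_\lambda^\pm$ is analytic in the whole disc and bounded by $CA$. By (18), $(-1)^j$ times the integrand is the residue, at that solution, of

$$-\tfrac12f_\lambda^\pm(t)\,(\partial_b\ln R)\big(t,b_\lambda^\pm(t)\big).\tag{21}$$

The exception is $j=0$, where the residue is half the integrand.

The function (21) has no other poles in $|t|\le\rho$. For real $t$ this follows from (18), and for $|t|\ge3T$ from $|W|<1$. By symmetry it remains to consider $|t|\le3T$ with $\operatorname{Im}t>0$. There $b=b_\lambda^\pm(t)$ obeys $|\operatorname{Im}b|\le C\eta\operatorname{Im}t/T$. Comparing with real $b$, we get, for $0\le a\le\frac12$,

$$\operatorname{Im}\big[e^{-ab}(t-\delta b)(T-\bar t)\big]\ge(c-C\eta)\,T\operatorname{Im}t>0 .$$

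Thus $e^{-ab}\sigma^2$ is never real. By continuity in $a$, both $\sigma$ and $e^{-b/4}\sigma$ lie in the open right half-plane. So $|W|<1$, and $R$ is finite and nonzero.

Integrating (21) around $|t|=\rho$ and using (19), we obtain

$$\tfrac12\varphi_0+\sum_{j=1}^J(-1)^j\varphi_j=O(\mathcal E).\tag{22}$$

Equations (17), (20) and (22) determine $U(T,\delta)$. For negative times, $U(-\delta,-T)=\tau_x\tilde U(T,\delta)^{\mathsf T}\tau_x$, where $\tilde U$ is the propagator for the field $-B(-t)$. Up to $O(\mathcal E)$ and a common sign $Y^J=\pm1$,

$$U(T,\delta)=e^{-\frac i2(\varphi_0+\int\varepsilon_+)\tau_z},\qquad U(-\delta,-T)=e^{\frac i2(\varphi_0+\int\varepsilon_-)\tau_z}.\tag{23}$$

Here and in Step 4, unmarked time integrals run over $[-\delta,\delta]$.

*Step 4: the central sweep.* Split $\varphi_0=\varphi_<+\varphi_>$ at the crossing, and put $y=-x/\Delta$. Passing to the adiabatic basis gives

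$$U(\delta,-\delta)=e^{i\varphi_>\tau_z}\,YS\,e^{-i\varphi_<\tau_z}+O(\Delta/A),\tag{24}$$

where $S$ is the propagator of

$$\frac{dS}{dy}=\frac{i\,e^{i\phi\tau_z}\tau_ye^{-i\phi\tau_z}}{2(1+y^2)}S,\qquad\phi(y)=\int_0^y\frac{\Delta^2}{|\dot x|}\sqrt{1+y'^2}\,dy'.$$

In this sweep $\Delta^2/|\dot x|=\gamma[1+O(\eta)]$. Let $S_0$ be the propagator over the whole line with $\Delta^2/|\dot x|=\gamma$. Then

$$\|S-S_0\|\le C\int\min\{\eta,(1+y^2)^{-1}\}\,dy+C\Delta/A\le C(\sqrt\eta+\Delta/A).$$

The Landau–Zener formula [14] gives $|(YS_0)_{\uparrow\uparrow}|^2=e^{-\pi\gamma}=\frac12$.

Next,

$$\varphi_>-\varphi_<=-\int B\,dt-\int\operatorname{sgn}(x)\,(\varepsilon-|x|)\,\frac{dx}{|\dot x|}.$$

The last integral would vanish for constant $\dot x$ and a symmetric range of $x$. The range is symmetric up to $2\eta A$. Also $1/|\dot x|$ differs from its value at the crossing by $O(\eta\delta|x|/A^2)$, and $\varepsilon-|x|\le\Delta^2/(2|x|)$. So that integral is $O(\eta)$. Similarly, with $\alpha=\delta(A^2+\Delta^2)^{1/2}$,

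$$\int\varepsilon_\pm\,dt=2\alpha\mp\int B\,dt+O(\eta).$$

The terms $\int B\,dt$ cancel between (23) and (24), leaving

$$U(T,-T)=e^{-i\alpha\tau_z}\,YS_0\,e^{i\alpha\tau_z}+O(\mathcal E).$$

The leading term is independent of the bath. It differs from $G$ only by $z$ rotations before and after. We supply each by a bias pulse of length $\pi/A$ and height at most $A$, with error $O(\eta+\Delta/A)$. These pulses fit in $|t|\le2T$, because $AT=Mn^2A^2/\Delta^2$ is large. This proves (12).

*Step 5: the bath average.* By Euler's decomposition, every element of $SU(2)$ is a product of two gates with $|G_{\uparrow\uparrow}|^2=\frac12$. Since $B$ is stationary, it suffices to prove (7) for one such gate. We may assume that $\kappa$ is large, and we take $M=\kappa^{1/3}$.

*Exponential tail.* Choose $T=1/(24\omega)$ and $\rho=3T$. By (3), $B$ is analytic for $|\operatorname{Im}t|<1/(2\omega)$, with $\mathbb E|B|^2\le KE_0^2$ there. The mean value inequality gives $\mathbb E\sup_{|t|\le2\rho}|B|^2\le4KE_0^2$.

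Let $n$ be the least even integer with $n\ge2\ln(\Delta T)$. Since $\Delta T=\kappa Le^{L/2}/24$, we have $L\le n\le CL\ln\kappa$. Taking $\eta=\sup_{|t|\le 2\rho}|B|/A$,

$$\mathbb E\eta\le\frac{CE_0}A\le\frac{C\ln^2\kappa}{\kappa^{5/3}},\qquad\frac{n\Delta}A=\frac{Mn^3}{\Delta T}\le\frac{C\ln^3\kappa}{\kappa^{2/3}},\qquad A\rho\,3^{-n}\le\frac3M .$$

Hence $\mathbb E\,\mathcal E^2\le C\kappa^{-2/3}$.

*Power-law tail.* Here $E_0^2\mu'\le K\Gamma^{p+1}|\nu|^{-p}$ and $\Gamma\le E_0$. Choose $T=\kappa^{-1/3}/\Gamma$, $d=\lceil p\rceil$ and $n=4d+2$, so that $A=\kappa^{4/3}E_0/n^2$.

Let $B_<$ be the part of $B$ with $|\nu|\le1/T$, and let $P$ be its Taylor polynomial of degree $d-1$ at $t=0$. For $|t|\le2T$,

$$\mathbb E|B-P|^2\le CE_0^2\int\min\{1,|\nu T|^{2d}\}\,\mu(d\nu)\le C\Gamma^{p+1}T^{p-1}.$$

Replacing $B$ by $P$ therefore changes $U$, in mean square, by at most $C(\Gamma T)^{p+1}\le C\kappa^{-2/3}$.

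Put $E_1=\kappa^{2/3}E_0$, $X=E_1T\ge\kappa^{1/3}$ and $\rho=TX^{1/d}$. The rms values of $B_<$ and of its $d$th derivative are at most $E_1$ and $CT^{-d-1}$. By Hölder's inequality, that of its $k$th derivative is at most $CE_1\rho^{-k}$ for $k\le d$. Apply (12) to $P$. Since $AT\le X^3$,

$$\mathbb E\eta\le\frac{CE_1}{A}\le C\kappa^{-2/3},\qquad\frac{n\Delta}A\le C\kappa^{-1/3},\qquad A\rho\left(\frac T\rho\right)^n\le\frac1X\le\kappa^{-1/3}.$$

This completes the proof of (7).

**4. *Connection to experiments.*** The condition $\Delta\gg\Delta_c$ is equivalent to $\Gamma\tau_R\ll1$. The incoherent rate of Ref. [1], together with the noise spectrum, thus decides whether a sample can be made coherent. For an exponential tail the tolerable linewidth rises from $\Delta$ to about $\Delta^2/(\omega L^2)$. For illustration, $E_0/\omega=10^6$ gives $\Delta_c/E_0\approx0.014$ for an exponential tail and $0.1$ for a Lorentzian. We have not optimized the constants, so these figures indicate scales only.

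A direct test is to apply two $\pi/2$ gates with a bias pulse of phase $\varphi$ between them. Above threshold this gives fringes $P_{\uparrow\uparrow}=\cos^2(\varphi/2)+O(\kappa^{-1/3})$. At fixed accuracy near threshold, the bias amplitude is $O(E_0)$. The number of sweeps is $O(L)$ for an exponential tail and $O(1)$ for a power law. For an exponential tail, a fixed number of identity gates lasts a time $1/\omega$. Hence $\Delta_c$ is also the threshold for storing a qubit over the bath correlation time.

The results have several limits. The amplitude $A$ must stay below the plasma frequency, and electronic decoherence must be small during the sequence. The bound (6) concerns the large-$N$ bath and does not cover measurement feedback. As $p\to1$ the scale $\Delta_c$ approaches $E_0$, so no gain is predicted for $1/f$ noise extending to high frequencies.

For Gaussian tails or a hard cutoff we locate the threshold only within a factor $L$. The proof of (7) still applies, since it uses only the first condition in (3). Suppose also that $\mu'\ge c/\omega$ for $|\nu|\le\omega$. Take $h\propto s^{-2}\sin^2(\omega s/2)$ and $s_1=1/(\theta\omega)$ in the derivation of (11), and add the flip amplitudes (9) over $O(1/\theta)$ subintervals. This gives $\mathcal V\le C[\omega/E_0+\theta+\Delta/(\theta\sqrt{E_0\omega})]$ for any $0<\theta\le1$. The threshold then lies between the scales $(E_0\omega)^{1/2}$ and $(E_0\omega)^{1/2}L$.

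To summarize, the linewidth alone does not decide whether a driven SQUID can be coherent. For exponential and power-law spectra, the necessary and sufficient tunneling amplitude is, up to a constant factor, the $\Delta_c$ of Table I.
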